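\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\softO}[1]{\widetilde{\mathcal{O}}\left(#1\right)}
\newcommand{\bigO}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Solve}{\mathtt{Solve}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mybox}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}

\title{Simpler Lossy Generalized Flow via\\ Rescaling along the Central Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

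\begin{abstract}
We give a short proof of the theorem of Daitch and Spielman on lossy generalized flow:
in expected time $\softO{m^{3/2}\log^{2}(U/\epsilon)}$ one can find an exactly feasible
flow whose value is within $\epsilon$ of the maximum and whose cost is at most that of
the cheapest maximum flow. Here $m$ counts the edges, and $U$ bounds the integers that
describe the network.

The proof makes two changes to theirs. First, it needs no algorithm for general
M-matrices. The diagonal scaling that makes one Newton system diagonally dominant is
used to compute such a scaling for the next, by a one-line iteration. Second, it writes
both flow problems as one linear program over a cube whose center is feasible. This
program has an interior-point algorithm with a single phase, analyzed by one
application of the mean value theorem and one duality inequality.

The only substantial result we assume is that diagonally-dominant systems can be solved
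in nearly-linear time.
\end{abstract}

\section{Introduction}

The linear systems solved by a short-step interior-point algorithm are closely related:
each matrix is within a constant factor of its predecessor. For generalized flow these
matrices are symmetric M-matrices, and much of the work in the algorithm of Daitch and
Spielman~\cite{DS08} goes into solving an arbitrary M-matrix system from scratch. We
show that this work can be skipped, because each system supplies what is needed to solve
the next.

A \emph{lossy network} is a directed graph $(V,E)$ with $n$ vertices, none isolated,
$m$ edges, a source $s$ and a sink $t$. Each edge has a capacity $c(e)$ and a cost $q(e)$
in $\{1,\dots,U\}$, and a multiplier $\gamma(e)\le 1$ that is a ratio of two integers
from that set. For $f\in\R^{E}$, put
\[
\ex_f(v)=\sum_{e\text{ enters }v}\gamma(e)f(e)-\sum_{e\text{ leaves }v}f(e),\qquad
\val(f)=\ex_f(t),\qquad \cost(f)=\sum_e q(e)f(e).
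\]
We call $f$ a \emph{pseudoflow} if $0\le f\le c$, and a \emph{flow} if in addition
$\ex_f(v)=0$ for all $v\ne s,t$. Let $F^*$ be the largest value of a flow, and let $C^*$ be
the least cost of a flow of value $F^*$. The goal is a flow of value at least $F^*-\epsilon$
and cost at most $C^*$. The maximum flow problem is covered by assigning unit costs.
Theorem~\ref{thm:main} below reaches this goal within the time bound of
\cite[Theorem~3.10]{DS08}. Time means the number of arithmetic operations, and
$\widetilde{\mathcal O}$ hides powers of $\log m$ only.

The chart lists algorithms that attain or improve this dependence on $m$, with what each
needs besides a solver for diagonally-dominant systems. The faster ones build on
\cite{DS08} and add to it, as does the recent extension to convex generalized
flow~\cite{JLSZ26}.

\begin{center}
\begin{tabular}{|l|l|p{6.3cm}|}
\hline
Source & Running time & Further ingredients\\
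\hline
\cite{DS08} & $\softO{m^{3/2}\log^2(U/\epsilon)}$ &
general M-matrix solver, rank-one updates, two-phase path following\\
\hline
\cite{LS14} with \cite{DS08} & $\softO{m\sqrt n\log^2(U/\epsilon)}$ &
general M-matrix solver, weighted path following\\
\hline
\cite{JKLS25} & $\softO{(m+n^{3/2})\,\mathrm{polylog}(U/\epsilon)}$ &
robust path following, dynamic data structures for lossy expanders\\
\hline
This paper & $\softO{m^{3/2}\log^2(U/\epsilon)}$ &
Richardson iteration, one-phase path following\\
\hline
\end{tabular}
\end{center}

\subsection{Scaling M-matrices}

Every symmetric M-matrix $M$ has a positive diagonal $P$ for which $PMP$ is diagonally
dominant. The difficulty is to find $P$. Daitch and Spielman build it by randomly
scaling a sequence of Schur complements, whose diagonals they estimate by random
projection.

The closest work to ours is the simpler method of Ahmadinejad, Jambulapati, Saberi and
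Sidford~\cite{AJSS19}. They use two facts: an approximate solution of $Mp=\one$ is a
scaling, and a solver for one matrix preconditions any nearby matrix. They apply these
along the path $M+\alpha I$, halving $\alpha$ repeatedly. We take both facts from them.
Our observation is that no auxiliary path is needed, since the interior-point algorithm
already walks along a suitable one and can be made to start at a diagonally-dominant
matrix. This also gives the right running time: we rescale once per iteration, whereas
restarting from a large $\alpha$ would rescale a number of times logarithmic in the
condition number.

Preconditioning by an earlier Newton matrix is itself an old idea; see
\cite{Vai89,LS15}. Interior-point methods have also been used to scale one fixed
M-matrix to have unit row sums~\cite{Vla25,LST26}.

\subsection{Following the central path}

The analysis in \cite{DS08} adapts Renegar's algorithm~\cite{Ren88}. It has a first phase
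to reach the central path, a potential function to count steps, and a separate lower
bound on the slacks. Its Newton matrices become M-matrices only after a rank-one term is
removed and a Schur complement is taken.

We work instead with the dual of a linear program over a cube, which is an unconstrained
$\ell_1$ minimization. We smooth $|r|$ to $|r|-\log(1+|r|)$, a function familiar from the
theory of self-concordance~\cite{Nes04}. The Newton matrices are then M-matrices as they
stand, the starting point is explicit, and one inequality bounds both the optimality gap
and the condition numbers. The argument is of the standard short-step kind, and paths of
smoothed norms have been followed before, for example in \cite{CLMPS16,BCLL18}.

In the reduction from flows we keep several devices of \cite{DS08}: deleting very lossy
vertices, penalizing artificial supplies, repairing along trees, and shrinking the final
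flow. We prove what we need about each. A Lagrangian objective replaces their two linear
programs by one.

\subsection{Outline}

Section~\ref{sec:ipm} presents the interior-point algorithm and states its guarantee.
Section~\ref{sec:flow} applies it to flows and proves the main theorem.
Section~\ref{sec:mmat} shows how to solve its linear systems. The algorithm is analyzed in
Appendix~\ref{app:ipm}.

\section{An Interior-Point Algorithm on the Cube}\label{sec:ipm}

We write $\norm{v}$ for the Euclidean norm, $\norm{v}_M=\sqrt{v^TMv}$, and $\kappa(M)$ for
the condition number. For positive definite $M$, the call $\Solve(M,b,\eta)$ stands for
any procedure that returns a $y$ with
\[
\norm{y-M^{-1}b}_M\le\eta\norm{M^{-1}b}_M .
\]
Let $A$ have $N$ columns and linearly independent rows, and let
$W=\max(1,\norm{w}_\infty)$. We solve
\begin{equation}\label{eq:cube}
\mathrm{OPT}=\min\left\{w^Tx \;:\; Ax=0,\ x\in[-1,1]^N\right\}
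\end{equation}
as follows.

\mybox{
$\tilde x=\mathtt{InteriorPoint}(A,w,\delta)$
\begin{enumerate}
\item Set $h:=1/(100\lceil\sqrt N\,\rceil)$, \ $\tau:=1/(10NW)$ \ and \ $r:=-\tau w$.
\item Repeat:
\begin{enumerate}
\item Let $d_j=1/(1+|r_j|)$, \ $D=\diag(d)$, \ $x=Dr$ \ and \ $M=AD^2A^T$.
\item If $\tau\ge 2N/\delta$, return $\tilde x=x+D^2A^T\,\Solve(M,-Ax,\delta)$.
\item Set $r:=(1+h)r+A^T\,\Solve(M,-Ax,1/10)$ \ and \ $\tau:=(1+h)\tau$.
\end{enumerate}
\end{enumerate}
}

\begin{theorem}\label{thm:ipm}
Let $0<\delta\le1/2$. The output $\tilde x$ lies in $[-1,1]^N$, and
$\norm{\tilde x-z}\le\delta$ for some feasible point $z$ of \eqref{eq:cube} with
$w^Tz\le \mathrm{OPT}+\delta$.

The algorithm makes $T=\mathcal{O}(\sqrt N\log(NW/\delta))$ iterations. If $M_i$ is the
matrix of iteration $i$ and $M_0=AA^T$, then for $1\le i\le T$,
\begin{equation}\label{eq:close}
\tfrac23M_{i-1}\preceq M_i\preceq\tfrac43M_{i-1},
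\end{equation}
and $\kappa(M_i)\le(7N^2W/\delta)^2\,\kappa(M_0)$.
\end{theorem}

The proof is in Appendix~\ref{app:ipm}.

\section{Computing Lossy Flows}\label{sec:flow}

Fix $0<\epsilon\le1/2$, and define
\[
K=\frac{4mU^2}{\epsilon},\qquad \theta=\frac{\epsilon}{4KmU},\qquad
L=\frac{mU(U+K)}{\theta}.
\]
The numbers $K$, $1/\theta$ and $L$ are polynomial in $mU/\epsilon$. We treat value and cost
together through the linear function
\[
\psi(f)=\cost(f)-K\val(f),
\]
whose coefficients have absolute value at most $U+K$. A cheapest maximum flow $f^*$ has
$\psi(f^*)=C^*-KF^*$, which we denote by $\psi^*$.

\subsection{Pruning and Repair}

The \emph{gain} of a path is the product of its multipliers. Run Dijkstra's algorithm
from $s$, multiplying gains instead of adding lengths, to get a tree of highest-gain paths.
Delete every vertex that has no path from $s$ of gain at least $\theta$. Then delete every
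vertex that can no longer reach $t$. Call the remaining network $G'$; it may be empty.

The tree ancestors of a surviving vertex $v$ also survive, since their gains are at least
that of $v$ and they can reach $v$. So in time $\softO{m}$ we obtain two spanning trees of
$G'$. One is directed away from $s$, and its paths have gain at least $\theta$. The other
is directed toward $t$.

\begin{lemma}\label{lem:prune}
There is a flow $f^\circ$ in $G'$ with $\psi(f^\circ)\le\psi^*+\epsilon/4$.
\end{lemma}

\begin{proof}
We use the usual path decomposition (see \cite{AMO93}). Start from $f^*$. While the
support contains a simple $s$--$t$ path, subtract the largest flow along that path that
leaves all entries nonnegative. Each subtraction shrinks the support, so we end at a flow
$f'$ whose support has no such path. Let $Z$ be the set of vertices that reach $t$ in this
support. Then $s\notin Z$, and $f'$ sends nothing into $Z$ from outside. As $\gamma\le1$,
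we get $\val(f')=\sum_{v\in Z}\ex_{f'}(v)\le0$. So the subtracted path flows have total
value at least $F^*$.

Let $f^\circ$ be the sum of those whose paths have gain at least $\theta$. These paths lie
in $G'$, and $f^\circ\le f^*$. The other paths take at most $mU$ out of $s$, and so deliver
at most $\theta mU$. Hence $\psi(f^\circ)\le C^*-K(F^*-\theta mU)=\psi^*+\epsilon/4$.
\end{proof}

For a pseudoflow $f$ in $G'$, define its imbalance and its penalized objective by
\[
\rho(f)=\sum_{v\ne s,t}|\ex_f(v)|,\qquad \Phi(f)=\psi(f)+L\rho(f).
\]

\begin{lemma}\label{lem:repair}
From a pseudoflow $f$ in $G'$ we can compute, in time $\bigO{m}$, a flow $g$ with
$\psi(g)\le\Phi(f)$.
\end{lemma}

\begin{proof}
Consider each $v\ne s,t$. If $\ex_f(v)<0$, supply the deficit from $s$ along the first tree.
If $\ex_f(v)>0$, send the surplus to $t$ along the second. Either operation adds at most
$|\ex_f(v)|/\theta$ to each edge, and changes no excess except at $v$, $s$ and $t$. The total
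addition $a$ is found by one leaves-to-root pass over each tree, and
$0\le a(e)\le\lambda$, where $\lambda=\rho(f)/\theta$.

Capacities are at least $1$, so $g=(f+a)/(1+\lambda)$ is a flow. On each edge,
$|g(e)-f(e)|\le|a(e)-\lambda f(e)|\le\lambda U$. Therefore
$\psi(g)-\psi(f)\le m(U+K)\lambda U=L\rho(f)$.
\end{proof}

\subsection{The Linear Program}

It remains to nearly minimize $\Phi$. We may assume that $G'$ has a vertex other than $s$ and
$t$, since otherwise $\Phi=\psi$ can be minimized edge by edge.

Let $B$ be the matrix with $(Bf)_v=\ex_f(v)$, with a row for each vertex $v\ne s,t$ of $G'$.
Its entries lie in $[-1,1]$, and each column has at most one positive and at most one
negative entry. Put $R=mU$ and $b=Bc/2$, so that $\norm{b}_\infty\le R/2$. Consider
\begin{equation}\label{eq:lp}
\begin{aligned}
&\min\ \psi(f)+L\,\one^T(\alpha+\beta)\qquad\text{subject to}\qquad Bf+\alpha-\beta=0,\\
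&0\le f\le c,\qquad 0\le\alpha\le2R\one,\qquad 0\le\beta\le2(R\one+b).
\end{aligned}
\end{equation}
The upper bounds on $\alpha$ and $\beta$ are chosen so that the midpoint of the box satisfies
the equations. Mapping the range of each variable affinely onto $[-1,1]$ therefore turns
\eqref{eq:lp} into \eqref{eq:cube}, up to an additive constant in the objective, with
\[
A=\begin{bmatrix}\tfrac12B\diag(c)&\ RI\ &-\diag(R\one+b)\end{bmatrix}.
\]
Here $N=\bigO{m}$, and $W$ is polynomial in $mU/\epsilon$.

\begin{lemma}\label{lem:matrix}
For every positive diagonal $D$, the matrix $AD^2A^T$ is positive definite, has no positive
off-diagonal entry, and has $\bigO{m}$ nonzero entries. Moreover $AA^T\one\ge0$ and
$\kappa(AA^T)\le4$.
\end{lemma}

\begin{proof}
The first sentence holds because $A$ has the block $RI$, and no column of $A$ has two
nonzero entries of the same sign. Next, $AA^T$ is the sum of $\frac14B\diag(c)^2B^T$ and a
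diagonal matrix with entries in $[R^2,\frac{13}4R^2]$. The first summand is positive
semidefinite, and its trace and its absolute row sums are at most $mU^2/2\le R^2/2$.
\end{proof}

\begin{lemma}\label{lem:penalty}
Run $\mathtt{InteriorPoint}$ on this program with $\delta=\epsilon/(8mU(U+K+2L))$. The edge
coordinates of its output describe a pseudoflow $\tilde f$ with
$\Phi(\tilde f)\le\psi^*+\epsilon/2$.
\end{lemma}

\begin{proof}
As $\tilde x$ is in the cube, $\tilde f$ is a pseudoflow. Let $(f,\alpha,\beta)$ correspond
to the point $z$ of Theorem~\ref{thm:ipm}. We have
$\rho(f)=\norm{\alpha-\beta}_1\le\one^T(\alpha+\beta)$, and $(f^\circ,0,0)$ is feasible for
\eqref{eq:lp}. So
\[
\Phi(f)\le\psi(f^\circ)+\delta\le\psi^*+\epsilon/4+\epsilon/8 .
\]
Each of the at most $m$ entries of $\tilde f$ is within $U\delta$ of that of $f$, and $\Phi$ is
$(U+K+2L)$-Lipschitz in each entry. Hence $\Phi(\tilde f)\le\Phi(f)+\epsilon/8$.
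\end{proof}

\subsection{Correctness and Running Time}

\begin{theorem}\label{thm:main}
Given a lossy network and $0<\epsilon\le1/2$, a flow of value at least $F^*-\epsilon$ and cost
at most $C^*$ can be computed in expected time $\softO{m^{3/2}\log^2(U/\epsilon)}$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:penalty} and~\ref{lem:repair} give a flow $g$ with
$\psi(g)\le\psi^*+\epsilon/2$, that is,
\begin{equation}\label{eq:lagrange}
\cost(g)+K\,(F^*-\val(g))\le C^*+\epsilon/2 .
\end{equation}
Both terms on the left are nonnegative, and the right side is at most $2mU^2$. Thus
$\cost(g)\le C^*+\epsilon/2$ and $\val(g)\ge F^*-\epsilon/2$. Scale $g$ down until its cost has
fallen by $\epsilon/2$ or has reached zero. The cost is now at most $C^*$. Since $q\ge1$ implies
$\val(g)\le\cost(g)$, the value has fallen by at most $\epsilon/2$.

By Theorem~\ref{thm:ipm} there are $\bigO{\sqrt m\log(mU/\epsilon)}$ iterations. By that
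theorem and Lemma~\ref{lem:matrix}, their matrices satisfy the hypotheses of
Theorem~\ref{thm:chain} below, with $\kappa$ polynomial in $mU/\epsilon$. So each iteration
takes expected time $\softO{m\log(U/\epsilon)}$. Everything else takes time $\softO{m}$.
\end{proof}

\subsection{Networks without Losses}

The exact result of \cite{DS08} for ordinary flows also follows, if we allow one more citation.
A fractional circulation can be rounded in time $\softO{m}$, each edge to its floor or ceiling,
to an integral circulation of no greater cost~\cite{KP15}.

\begin{corollary}
If all multipliers equal $1$, a minimum-cost maximum flow can be computed in expected time
$\softO{m^{3/2}\log^2(2U)}$.
\end{corollary}

\begin{proof}
Now $F^*$ and $C^*$ are integers, and we may assume that $t$ is reachable, so that $F^*\ge1$.
Take $\epsilon=1/2$. Close the flow $g$ of \eqref{eq:lagrange} into a circulation with an edge
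from $t$ to $s$ of cost $-K$, and round it. The resulting integral flow still satisfies
\eqref{eq:lagrange}. Its value is at least $F^*-1/4$ and its cost is at most $C^*+1/4$, so it is
optimal.
\end{proof}

\section{Solving a Slowly Changing Sequence of M-Matrices}\label{sec:mmat}

By an \emph{M-matrix} we mean a symmetric positive definite matrix with no positive
off-diagonal entry. A symmetric matrix $H$ is \emph{diagonally dominant} if
$H_{ii}\ge\sum_{j\ne i}|H_{ij}|$ for all $i$. We use the following result as a black box.

\begin{theorem}[Spielman and Teng \cite{ST14}]\label{thm:st}
For positive definite, diagonally-dominant $H$ with $m$ nonzero entries and $0<\eta\le1/2$,
$\Solve(H,b,\eta)$ can be implemented in expected time $\softO{m\log(1/\eta)}$.
\end{theorem}

\begin{definition}
A \emph{scaling} of an M-matrix $M$ is a vector $p>0$ with $Mp\ge0$.
\end{definition}

If $p$ is a scaling and $P=\diag(p)$, then $PMP$ has nonpositive off-diagonal entries and
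nonnegative row sums, so it is diagonally dominant. Since $\norm{Pu}_M=\norm{u}_{PMP}$, we can
implement
\begin{equation}\label{eq:scaled}
\Solve(M,b,\eta)=P\cdot\Solve(PMP,Pb,\eta)
\end{equation}
within the time of Theorem~\ref{thm:st}. In the other direction, a solver yields a scaling, by
this standard fact.

\begin{lemma}\label{lem:positive}
If $M$ is an M-matrix and $Mu>0$, then $u>0$.
\end{lemma}

\begin{proof}
Write $u=u_+-u_-$, where $u_+$ and $u_-$ are nonnegative with disjoint supports. Then
$u_-^TMu=u_-^TMu_+-u_-^TMu_-\le0$. As $Mu>0$, this forces $u_-=0$. Finally,
$M_{ii}u_i\ge(Mu)_i>0$.
\end{proof}

The next procedure is Richardson's iteration for $M'u=\one$, preconditioned by $M$.

\mybox{
$u=\mathtt{Rescale}(M,p,M')$, \ where $p$ is a scaling of $M$
\begin{enumerate}
\item Set $u:=0$.
\item While $\norm{\one-M'u}_\infty>1/2$, set $u:=u+\Solve(M,\one-M'u,1/10)$, using
\eqref{eq:scaled}.
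\item Return $u$.
\end{enumerate}
}

\begin{lemma}[compare {\cite[Section 10]{AJSS19}}]\label{lem:rescale}
If $M$ and $M'$ are $n\times n$ M-matrices with $\frac23M\preceq M'\preceq\frac43M$, then
$\mathtt{Rescale}$ returns a scaling of $M'$ after $\bigO{\log(2n\kappa(M'))}$ rounds.
\end{lemma}

\begin{proof}
Let $e=(M')^{-1}\one-u$. A round replaces $e$ by $(I-M^{-1}M')e$ plus a solver error of
$M$-norm at most $\frac1{10}\norm{M^{-1}M'e}_M$. The operator $M^{-1}M'$ is self-adjoint in the
$M$ inner product, and its eigenvalues lie in $[\frac23,\frac43]$. So each round multiplies
$\norm{e}_M$ by at most $\frac13+\frac1{10}\cdot\frac43<\frac12$.

After $k$ rounds, then, $\norm{e}_{M'}\le\sqrt2\cdot2^{-k}\norm{(M')^{-1}\one}_{M'}$, and so
\[
\norm{\one-M'u}=\norm{M'e}\le2^{-k}\sqrt{2n\,\kappa(M')} .
\]
This bounds the number of rounds. On termination $M'u>0$, and Lemma~\ref{lem:positive} gives
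$u>0$.
\end{proof}

\begin{theorem}\label{thm:chain}
Let $M_0,M_1,\dots$ be M-matrices, revealed one at a time, each with $\bigO{m}$ nonzero entries
and condition number at most $\kappa$. Suppose that $M_0\one\ge0$ and that \eqref{eq:close} holds.
Then one call $\Solve(M_i,b_i,\eta_i)$ with $\eta_i\le1/2$ can be answered for each $i$ in turn, in
expected time $\softO{m\log(\kappa/\eta_i)}$.
\end{theorem}

\begin{proof}
The vector $p_0=\one$ is a scaling of $M_0$. When $M_i$ arrives, compute
$p_i=\mathtt{Rescale}(M_{i-1},p_{i-1},M_i)$, and answer the call by \eqref{eq:scaled}.
\end{proof}

\section{Concluding Remarks}

The bound $\gamma\le1$ is used only in Section~\ref{sec:flow}. Theorems~\ref{thm:ipm}
and~\ref{thm:chain} are indifferent to the sizes of the multipliers. Of the two logarithms in
Theorem~\ref{thm:main}, one counts iterations. The other comes from $\mathtt{Rescale}$, since every
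Newton step before the last needs only constant accuracy.

We have counted arithmetic operations. The abstract of \cite{DS08} also asserts a bound on bit
lengths, which is not part of its main theorem and which we do not claim. Solver errors do not
accumulate in our algorithm, as Lemmas~\ref{lem:rescale} and~\ref{lem:step} show. An exactly
conserving output, however, cannot always be written in short fractions: on a path of $k$ edges with
multipliers $1-1/U$, the last and first entries of a nonzero flow have ratio $(1-1/U)^{k-1}$.

\appendix

\section{Analysis of the Interior-Point Algorithm}\label{app:ipm}

For $r\in\R^N$, define $d$, $D$, $x$ and $M$ as in step 2(a). Then $|x_j|=1-d_j$, so $d_j$ is the
distance from $x_j$ to the nearer end of $[-1,1]$. The function $r_j\mapsto x_j=r_j/(1+|r_j|)$ is
continuously differentiable, with derivative $d_j^2$. Put
\[
y^*=-M^{-1}Ax,\qquad z=x+D^2A^Ty^* .
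\]
Then $Az=0$, and $\norm{D^{-1}(z-x)}=\norm{DA^Ty^*}=\norm{y^*}_M$. The vector $DA^Ty^*$ is orthogonal
to $D^{-1}\ker A$, so $z$ minimizes $\norm{D^{-1}(z'-x)}$ over $z'\in\ker A$.

\begin{definition}
The vector $r$ is \emph{centered} if $\norm{D^{-1}(z'-x)}\le1/10$ for some $z'\in\ker A$.
Equivalently, $\norm{y^*}_M\le1/10$.
\end{definition}

We first show that an approximate step preserves this property. A superscript $+$ marks quantities
defined from $r^+$.

\begin{lemma}\label{lem:step}
Suppose that $r$ is centered and $\norm{y-y^*}_M\le1/100$. Then $r^+=(1+h)r+A^Ty$ is centered, and
$\frac23M\preceq M^+\preceq\frac43M$.
\end{lemma}

\begin{proof}
Let $\xi=D(r^+-r)=hx+DA^Ty$. Since $\norm{hx}\le0.01$ and $\norm{y}_M\le0.11$, we have
$\norm{\xi}\le0.12$. For every $\sigma$ between $r_j$ and $r_j^+$,
\begin{equation}\label{eq:ratio}
1-|\xi_j|\le(1+|\sigma|)\,d_j\le1+|\xi_j| .
\end{equation}
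Taking $\sigma=r_j^+$ gives $0.88\le d_j/d_j^+\le1.12$, which implies the bounds on $M^+$.

By the mean value theorem, $(x_j^+-x_j)/d_j=\xi_j/((1+|\sigma|)d_j)^2$ for some such $\sigma$. As
$|(1+a)^{-2}-1|\le3|a|$ for $|a|\le0.12$, inequality \eqref{eq:ratio} shows that this differs from
$\xi_j$ by at most $3\xi_j^2$. Now
\[
D^{-1}(x^+-z)=\left(D^{-1}(x^+-x)-\xi\right)+hx+DA^T(y-y^*),
\]
and the right side has norm at most $3(0.12)^2+0.01+0.01<0.07$. Hence
$\norm{(D^+)^{-1}(x^+-z)}\le1.12\cdot0.07<1/10$. Since $z\in\ker A$, the vector $r^+$ is centered.
\end{proof}

The second lemma bounds the optimality gap and the size of $r$ together.

\begin{lemma}\label{lem:gap}
Suppose that $r$ is centered, $\tau>0$, and $r+\tau w$ is in the range of $A^T$. Then $z$ is feasible
for \eqref{eq:cube}, and
\[
w^Tz\le\mathrm{OPT}+2N/\tau,\qquad \norm{r}_1\le\tau NW+2N .
\]
\end{lemma}

\begin{proof}
We have $|z_j-x_j|\le d_j=1-|x_j|$, so $z$ is in the cube. Also $r_jx_j=|r_j|(1-d_j)$, so
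$r_jz_j\ge|r_j|-2|r_j|d_j\ge|r_j|-2$. On $\ker A$, the linear functions $r^T$ and $-\tau w^T$ agree.
Thus, for an optimal point $z^*$,
\[
-\tau\,\mathrm{OPT}=r^Tz^*\le\norm{r}_1\le r^Tz+2N=-\tau w^Tz+2N .
\]
Both bounds follow, the second because $|w^Tz|\le NW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ipm}]
At the start, $\norm{D^{-1}x}=\norm{r}\le1/10$, so $z'=0$ shows that $r$ is centered. Also
$1/1.1\le d_j\le1$, which gives \eqref{eq:close} for $i=1$. When $r$ is centered, the solve in step
2(c) has error at most $\frac1{10}\norm{y^*}_M\le1/100$. By Lemma~\ref{lem:step} and induction, $r$ is
always centered and \eqref{eq:close} always holds. The vector $r+\tau w$ starts at zero and stays in
the range of $A^T$, so Lemma~\ref{lem:gap} applies in every iteration.

Each step multiplies $\tau$ by $1+h$. This gives the bound on $T$, and $\tau\le4N/\delta$ throughout.
Lemma~\ref{lem:gap} then gives $1\le1/d_j\le7N^2W/\delta$, and with it the bound on $\kappa(M_i)$.

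In the last iteration $\tau\ge2N/\delta$, so $z$ is feasible and $w^Tz\le\mathrm{OPT}+\delta$. If $y$ is
the result of the last solve, then $\norm{D^{-1}(\tilde x-z)}=\norm{y-y^*}_M\le\delta/10$. As $d_j\le1$,
we get $\norm{\tilde x-z}\le\delta$. Finally, $|\tilde x_j-x_j|\le(\delta/10+1/10)\,d_j\le1-|x_j|$, so
$\tilde x$ is in the cube.
\end{proof}

\end{document}
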